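\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
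\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Counting quintic fields with Galois group $F_{20}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of quintic fields with Galois group $F_{20}=C_5\rtimes C_4$, with a given admissible quadratic resolvent, and with discriminant at most $X$, is $X^{1/2+o(1)}$. This settles the weak form of the twisted Malle conjecture over $\Q$ for the normal subgroup $D_5$ of $F_{20}$. Our estimates are uniform in the resolvent, and they give the bound $O(X^{35/52+\eps})$ for the number of all quintic $F_{20}$-fields, in place of the exponent $39/40$ of Bhargava, Cojocaru and Thorne. We also prove the $\ell$-torsion conjecture with $\ell=5$ for almost all cyclic quartic fields. The proofs attach to a $5$-torsion class a solution of three quadratic equations in which the quartic field no longer appears, and count these solutions by exponential sums.
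\end{abstract}

\maketitle

\section{Introduction}

This paper is about quintic number fields whose normal closure has as Galois group the Frobenius group $F_{20}$, the largest solvable transitive subgroup of $S_5$. We call them $F_{20}$-fields. All number fields lie in a fixed algebraic closure of $\Q$, and $D_K$ is the absolute value of the discriminant of $K$. We always take $X\geq 2$ and $\eps>0$. Implied constants may depend on $\eps$, and any other dependence is shown by a subscript. As we use Siegel's theorem, they are not effective.

The normal closure of an $F_{20}$-field $K$ contains a unique cyclic quartic field, and hence a unique quadratic field $k$, the \emph{quadratic resolvent} of $K$. A quadratic field lies in a cyclic quartic field precisely when its discriminant is a sum of two squares. Let $N(k,X)$ be the number of $F_{20}$-fields with quadratic resolvent $k$ and $D_K\leq X$. Our first theorem determines its rate of growth.

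\begin{theorem}\label{thm:fixed}
Let $k$ be a quadratic field whose discriminant $\Delta$ is a sum of two squares. Then
$$N(k,X)\ll \Delta^{5/4}X^{1/2+\eps},$$
and $N(k,X)\gg_k X^{1/2}$ once $X$ is large in terms of $k$.
\end{theorem}

Alberts \cite[Conjecture 3.10]{Alb21} has proposed a twisted version of Malle's conjecture, in which one counts $G$-extensions whose subfield fixed by a normal subgroup is prescribed; see also \cite[Conjecture 2]{ALOWW}. Theorem \ref{thm:fixed} is the weak form of this conjecture for $D_5\lhd F_{20}$ over $\Q$.

Now let $N(5,F_{20},X)$ count all $F_{20}$-fields with $D_K\leq X$. Malle \cite{Mal} predicts that this is $O(X^{1/2+\eps})$. The best bound that we know of in the literature is
\begin{equation}\label{eq:BCT}
N(5,F_{20},X)\ll X^{39/40+\eps},
\end{equation}
due to Bhargava, Cojocaru and Thorne (we quote it from \cite{Meh}).

\begin{theorem}\label{thm:all}
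We have $N(5,F_{20},X)\ll X^{35/52+\eps}$.
\end{theorem}

The exponent thus drops from $0.975$ to $0.673\ldots$. We do not reach the conjectured exponent $1/2$ for the unrestricted count, because our estimates deteriorate when $\Delta$ is a power of $X$.

\subsection{Background}
Bhargava \cite{Bha} found the asymptotics for $S_5$-fields, and \eqref{eq:BCT} is a bound for all other quintic fields together. Bounds for general Frobenius groups and solvable groups were given by Mehta \cite{Meh} and Alberts \cite{Alb20}. Mehta's bound for $F_{20}$ is $X^{1+\eps}$.

Alberts and O'Dorney \cite{AO} proved the twisted conjecture for abelian normal subgroups. Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW} obtained Malle's conjecture for many groups whose elements of minimal index lie in a normal subgroup that is abelian or a power of $S_3$. In $F_{20}$ these elements generate $D_5$.

The difficulty lies in class groups. There are $\asymp X^{1/2}$ cyclic quartic fields $M$ with $D_M\leq X$ \cite{Bai}, and the $F_{20}$-fields above $M$ are governed by $\Cl_M[5]$. The $\ell$-torsion conjecture asserts that $\#\Cl_M[5]\ll D_M^\eps$, whereas the class number only gives
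\begin{equation}\label{eq:trivial}
\#\Cl_M[5]\ll D_M^{1/2+\eps}.
\end{equation}
Ellenberg and Venkatesh \cite[Lemma 2.3]{EV} showed how to improve on \eqref{eq:trivial} with small split primes. For the existence of such primes in families see \cite{FW18,PTW}, and for consequences of the recently announced quasi-Riemann hypothesis see \cite{FSW}. However, even under GRH and for fixed $k$, their lemma for $M/k$ only replaces $1/2$ by $2/5$ in \eqref{eq:trivial}, which leads to $N(k,X)\ll_k X^{9/10+\eps}$. Our results use neither GRH nor a zero-free half-plane.

The lemma of Ellenberg and Venkatesh works in a range where certain elements of small height cannot exist. Heath-Brown and Pierce \cite{HBP} went beyond that range for imaginary quadratic fields by counting these elements on average. Frei and Widmer \cite{FW21} counted them across general families by exploiting the special shape of their divisors, and Koymans and Thorner \cite{KT} took this further. Proposition \ref{prop:key}(ii) is an argument of this kind. The main new ingredient here is the counting theorem that goes with it, Proposition \ref{prop:count}.

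\subsection{Further main results}
Let $M$ be a cyclic quartic field and $\tau$ a generator of $\Gal(M/\Q)$. Put
$$h(M,\tau)=\#\{c\in\Cl_M[5]\ ;\ \tau(c)=c^{-2}\}.$$
The two choices of $\tau$ give the two eigenspaces of $\Cl_M[5]$ on which $\Gal(M/\Q)$ acts faithfully. The upper bounds in Theorems \ref{thm:fixed} and \ref{thm:all} come from the following result.

\begin{theorem}\label{thm:class}
Let $k$ be a real quadratic field of discriminant $\Delta$. As $(M,\tau)$ ranges over the above pairs with $D_M\leq X$, we have
$$\sum_{(M,\tau),\ k\subset M}h(M,\tau)\ll\Delta^{5/4}X^{1/2+\eps}
\qquad\text{and}\qquad
\sum_{(M,\tau)}h(M,\tau)\ll X^{35/52+\eps}.$$
\end{theorem}

Most cyclic quartic fields have a small quadratic subfield, so the $\ell$-torsion conjecture with $\ell=5$ follows for almost all of them.

\begin{corollary}\label{cor:almost}
Let $0<\delta\leq1$. Among the $\asymp X^{1/2}$ cyclic quartic fields $M$ with $D_M\leq X$, all but $O_\delta(X^{1/2-\delta/20+\eps})$ satisfy $\#\Cl_M[5]\leq D_M^{\delta}$.
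\end{corollary}

\subsection{Plan of the paper}
In \S\ref{sec:key} we bound $h(M,\tau)$ in terms of rank one submodules of small height in certain lattices. In \S\ref{sec:eq} we turn these submodules into solutions of quadratic equations over $k$, which are counted in \S\ref{sec:count}. In \S\ref{sec:bad} we show that few fields lack ideals of small norm. Theorem \ref{thm:class} and Corollary \ref{cor:almost} are proved in \S\ref{sec:proofs}, and Theorems \ref{thm:fixed} and \ref{thm:all} in \S\ref{sec:frob}.

\section{A key lemma}\label{sec:key}

For a number field $F$ put $F_\R=F\otimes\R$. A \emph{lattice of $F$} is a set $\fl=x\mathfrak b\subset F_\R$, where $x\in F_\R^\times$ and $\mathfrak b$ is a non-zero fractional ideal. Its norm is $N\fl=|Nx|N\mathfrak b$. The lattices form a group under multiplication. Every non-zero $t\in\fl$ is invertible in $F_\R$, and $t\fl^{-1}$ is an integral ideal. Let $\PP_F$ be the compact group of lattices of norm $1$, an oriented version of the Arakelov class group.

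Fix a real quadratic field $k$ with discriminant $\Delta$ and ring of integers $\OO$. We identify $k_\R$ with $\R^2$ and write
$$x'=(x_2,x_1),\qquad |x|=\max\{|x_1|,|x_2|\},\qquad j=(1,-1).$$
Every $\fl\in\PP_k$ satisfies $\fl'=\fl^{-1}$. It has a \emph{reduced basis} $v_1,v_2$, meaning that
$$1\leq|v_1|\leq|v_2|,\qquad |v_1||v_2|\asymp\sqrt\Delta,\qquad |n_1v_1+n_2v_2|\asymp|n_1||v_1|+|n_2||v_2|$$
for real $n_1,n_2$. In particular,
\begin{equation}\label{eq:points}
\#\{x\in\fl\ ;\ |x|\leq Y\}\ll 1+Y+Y^2/\sqrt\Delta.
\end{equation}

The group $\PP_k$ is a finite union of cosets of the circle $\{(e^v,e^{-v})\OO\ ;\ v\in\R\}$. The length of this circle is the logarithm of the fundamental totally positive unit, which exceeds $1/2$. On each coset choose equally spaced points, with spacing between $1/2$ and $1$, and let $\LL$ be the set of all chosen points. The class number formula and Siegel's theorem give
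\begin{equation}\label{eq:L}
\Delta^{1/2-\eps}\ll\#\LL\ll\Delta^{1/2+\eps}.
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $\fm\in\PP_k$, let $\ft\subset\OO$ be a non-zero ideal, and let $Y_1,Y_2>0$. Pairs $(\fc,t)\in\LL\times k_\R^\times$ with $t\OO=\fc\fm\ft$ and $|t_i|\leq Y_i$ for $i=1,2$ exist only if $N\ft\leq Y_1Y_2$, and then there are $\ll\log(2Y_1Y_2)$ of them.
\end{lemma}

\begin{proof}
We have $|t_1t_2|=N\ft$. Fix the signs of $t_1,t_2$. Then $t$ is determined by $\log|t_1|$, which lies in an interval of length at most $\log(Y_1Y_2)$. The values of $\log|t_1|$ for which $t(\fm\ft)^{-1}\in\LL$ are at least $1/2$ apart.
\end{proof}

Now let $M\supset k$ be cyclic quartic and let $\tau$ generate its Galois group. For $z\in M_\R$ put $z'=\tau(z)$ and $\bar z=\tau^2(z)$, and use the same notation for lattices. Let $\|z\|_i$ be the maximum of $|\sigma(z)|$ over the two embeddings $\sigma$ of $M$ that extend the $i$-th embedding of $k$, and let $\|z\|=\max_i\|z\|_i$. Consider the finite group
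$$T=\{\fA\in\PP_M\ ;\ \fA^5=\OO_M,\ \fA'=\fA^{-2}\}.$$
Its elements satisfy $\bar\fA=\fA^{-1}$. The natural surjection $\PP_M\to\Cl_M$ has a $5$-divisible kernel. It is therefore surjective on $5$-torsion, and hence on each $\tau$-eigenspace of the $5$-torsion. Thus $h(M,\tau)\leq\#T$.

A \emph{line} of $(M,\tau)$ is a pair $(\fA,\Lambda)$, where $\fA\in T$ and $\Lambda\subset\fA$ is a saturated $\OO$-submodule of rank one. We usually denote it by $\Lambda$. Writing $\Lambda=z\fc^{-1}$ with $z\in M_\R^\times$ and $\fc\in\PP_k$, we define
$$H(\Lambda)=\|z\|_1\|z\|_2,\qquad \fa_\Lambda=z(\fc\fA)^{-1},\qquad \vartheta_\Lambda=z/\bar z.$$
These do not depend on the choice of $z$. The ideal $\fa_\Lambda$ is integral, and it is not divisible by any prime ideal of $\OO$, because $\Lambda$ is saturated. Also $H(\Lambda)^2\geq N\fa_\Lambda\geq1$. We call $\Lambda$ \emph{degenerate} if $\vartheta_\Lambda^{10}=1$.

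\begin{lemma}\label{lem:theta}
A line of $(M,\tau)$ is determined by $\vartheta_\Lambda$. In particular, at most $100$ lines are degenerate.
\end{lemma}

\begin{proof}
We have $\vartheta_\Lambda\OO_M=\fA^2\fa_\Lambda\bar\fa_\Lambda^{-1}$. Taking fifth powers, we see that $\vartheta_\Lambda$ determines the fractional ideal $\fa_\Lambda\bar\fa_\Lambda^{-1}$. Hence it determines $\fA^2$, and so $\fA$. Finally $\Lambda=\{x\in\fA\ ;\ x=\vartheta_\Lambda\bar x\}$.
\end{proof}

Let $I_M(Z)$ be the number of non-zero ideals of $\OO_M$ of norm at most $Z$, and put
$$\Theta(M,\tau;Z)=\sum_{\substack{\Lambda\text{ non-degenerate}\\ H(\Lambda)\leq Z}}\frac{Z}{H(\Lambda)}.$$

\begin{proposition}\label{prop:key}
Write $D=D_M$.
\begin{enumerate}
\item[(i)] For an absolute constant $c_0$ we have
$$h(M,\tau)\ll 1+D^\eps\Delta^{-1/2}\,\Theta(M,\tau;c_0D^{1/4}).$$
\item[(ii)] For $1\leq Z\leq D$ we have
$$h(M,\tau)\ll D^{1/2+\eps}\Delta^{-1/2}\,\frac{Z+\Theta(M,\tau;16Z)}{I_M(Z)^2}.$$
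\end{enumerate}
\end{proposition}

\begin{proof}
Both parts use the following observation. Let $\fA\in T$, $\fc\in\LL$, $\fm\in\PP_k$, and let $x\in\fc\fm\fA$ be non-zero with $\|x\|^2\leq Y$. Then $x(\fc\fm)^{-1}$ lies in a unique line $\Lambda=z\fc_0^{-1}$ of $\fA$. Hence $x=tz$, where
\begin{equation}\label{eq:t}
t\OO=\fc\fm\fc_0^{-1}\ft,\qquad |t_i|\leq Y^{1/2}/\|z\|_i,\qquad x(\fc\fm\fA)^{-1}=\ft\fa_\Lambda,
\end{equation}
for an ideal $\ft\subset\OO$ with $1\leq N\ft\leq Y/H(\Lambda)$. By Lemma \ref{lem:pairs}, once $\Lambda$, $\ft$ and $\fm$ are given, there are $\ll\log(2Y)$ possibilities for $\fc$.

(i) All but at most $100$ lattices $\fA\in T$ contain no degenerate line. For each of these and each $\fc\in\LL$, Minkowski's theorem provides a non-zero $x\in\fc\fA$ with $\|x\|^2\leq Y:=c_0D^{1/4}$. By the observation with $\fm=\OO$, a given line arises from $\ll D^\eps Y/H(\Lambda)$ lattices $\fc$. Thus $(\#T-100)\#\LL\leq O(D^\eps\Theta(M,\tau;Y))$, and we conclude by \eqref{eq:L}.

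(ii) Let $\Omega$ be the set of lattices $x\OO_M\in\PP_M$ with $\|x\|,\|x^{-1}\|\leq2$. The first minimum of the logarithmic unit lattice of $M$ is $\gg1$, and the product of the class number and the regulator is $\ll D^{1/2+\eps}$. So $\PP_M$ is covered by $\ll D^{1/2+\eps}$ translates of $\Omega$.

For a non-zero ideal $\fa\subset\OO_M$ put $[\fa]=(N\fa)^{1/4}\fa^{-1}\in\PP_M$. Distribute the lattices $\fc\fA[\fa]^{-1}$, indexed by $\fA\in T$, $\fc\in\LL$ and $N\fa\leq Z$, among the translates. By Cauchy's inequality, $\gg(\#T\,\#\LL\,I_M(Z))^2D^{-1/2-\eps}$ ordered pairs of indices fall in the same translate. Hence we can fix $\fA_2\in T$ and $\fc_2\in\LL$ so that
\begin{equation}\label{eq:many}
\gg\#T\,\#\LL\,I_M(Z)^2D^{-1/2-\eps}
\end{equation}
quadruples $(\fA_1,\fc,\fa_1,\fa_2)$ satisfy $\fc\fA_1[\fa_1]^{-1}=x_0\fc_2\fA_2[\fa_2]^{-1}$ for some $x_0$ with $\|x_0\|\leq4$.

Put $\fA=\fA_1\fA_2^{-1}$ and $\fm=(N\fa_2)^{1/2}(N_{M/k}\fa_2)^{-1}\fc_2^{-1}\in\PP_k$. Then $\fc\fm\fA=x_0[\fa_1\bar\fa_2]$. This lattice contains $x=x_0N(\fa_1\fa_2)^{1/4}$, and $\|x\|^2\leq16Z$. In \eqref{eq:t} we now have $\ft\fa_\Lambda=\fa_1\bar\fa_2$. So $\Lambda$ and $\ft$ leave $\ll D^\eps$ choices for $(\fa_1,\fa_2)$, and these determine $\fm$. It follows that a given line arises from $\ll D^\eps Z/H(\Lambda)$ quadruples. By Lemma \ref{lem:theta}, the number of quadruples is $\ll D^\eps(Z+\Theta(M,\tau;16Z))$. Comparing with \eqref{eq:many} proves (ii).
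\end{proof}

\section{From lines to quadratic equations}\label{sec:eq}

We now describe the lines of all fields $M\supset k$ by one system of equations. Let $\fc\in\LL$, and let $\fe\in\PP_k$ satisfy $\fe^2=j\OO$, or equivalently $\fe'=j\fe$. A \emph{solution} consists of such a pair $(\fc,\fe)$ and elements
$$0\neq r\in\fc\fe,\qquad u\in\fc^{-2}\fe,\qquad \nu\in\fc^2,\qquad y\in\fc^{-5}\fe,$$
such that the ideal $\fr=r(\fc\fe)^{-1}$ is coprime to $\fr'$, and
\begin{equation}\label{eq:system}
u^2=\nu'r'^2+yr,\qquad juu'=\nu r'^2-\nu'r^2.
\end{equation}
The first relation amounts to two real equations and the second to one. For $R,V\geq1$ let $S(R,V)$ be the number of solutions with
\begin{equation}\label{eq:sizes}
R/2<|r|\leq R,\qquad |\nu|\leq V,\qquad |y|\leq VR.
\end{equation}

\begin{proposition}\label{prop:param}
To every non-degenerate line $\Lambda$ of a pair $(M,\tau)$ with $k\subset M$ one can attach a solution with
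$$|\nu|\ll H(\Lambda),\qquad |y|\ll H(\Lambda)|r|,\qquad |r|\ll H(\Lambda)^{3/2}\Delta^{1/2}D_M^{-1/4},$$
in such a way that each solution is attached to $O(1)$ triples $(M,\tau,\Lambda)$.
\end{proposition}

We need some preparation. Write $M=k(\theta)$ with $\bar\theta=-\theta$. Since $M$ is totally real or totally complex, rescaling $\theta$ by an element of $k_\R^\times$ gives $\iota\in M_\R$ with $\bar\iota=-\iota$ and $\iota^2=\pm1$. Then $\iota'=\pm j\iota$, and after replacing $\iota$ by $j\iota$ if necessary we have $\iota'=j\iota$. Write $x=\re x+\iota\im x$ with $\re x,\im x\in k_\R$, so that $\im(x')=j(\im x)'$. The set $\im\OO_M$ is a lattice of $k$, and $(2\im\OO_M)^2$ is the relative discriminant of $M/k$. Hence
\begin{equation}\label{eq:im}
N(\im\OO_M)=\sqrt{D_M}/(4\Delta).
\end{equation}
For $A,B\in M_\R$, direct expansion gives
\begin{align}
\im(AB)&=A\im B+\bar B\im A,\label{eq:leibniz}\\
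\im(AB)\im(A\bar B)&=B\bar B(\im A)^2-A\bar A(\im B)^2.\label{eq:sine}
\end{align}

Let $(\fA,\Lambda)$ be a non-degenerate line, and put $H=H(\Lambda)$ and $\fa=\fa_\Lambda$. By the choice of $\LL$ we can write $\Lambda=z\fc^{-1}$ with $\fc\in\LL$ and $\|z\|_1\asymp\|z\|_2\asymp H^{1/2}$. The relations defining $T$ show that
$$\nu=z\bar z\in\fc^2,\quad \eta=z^2z'\in\fc\OO_M,\quad \xi=zz'^3\in\fc^{-2}\OO_M,\quad \zeta=z'^5\in\fc^{-5}\OO_M.$$
As $\eta'=z'^2\bar z$, we have
\begin{equation}\label{eq:products}
\eta\eta'=\nu\xi,\qquad \bar\eta\eta'=\nu'\xi',\qquad \xi\eta'=\nu\zeta,\qquad \xi\bar\eta'=\nu'^2\eta.
\end{equation}
The element $\omega=\eta/\bar\eta$ lies in $M$ and satisfies $\omega\bar\omega=1$ and $\omega^2/\omega'=\vartheta_\Lambda^5$. Since $\Lambda$ is non-degenerate, $\omega\neq\pm1$. Therefore $M=k(\omega)$ and $\im\eta\neq0$. Put
$$\fe_0=\fc^{-1}\im\eta+\fc\im(\eta')\subset\im\OO_M.$$
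This is a lattice of $k$ with $\fe_0'=j\fe_0$.

\begin{lemma}\label{lem:local}
We have $\fc^2\im\xi\subset\fe_0$, $\fc^5\im\zeta\subset\fe_0$ and $|\im\zeta|\ll H|\im\eta|$.
\end{lemma}

\begin{proof}
We check the inclusions at a prime $\fP$ of $M$, with valuation $v$, above a rational prime $p$. Choose $t\in\fc^{-1}$ with $t\fc$ prime to $p$. Replacing $z$ by $tz$ multiplies $\eta,\eta',\xi,\zeta$ by local generators at $p$ of $\fc^{-1},\fc,\fc^2,\fc^5$. After this replacement, $\nu,\eta,\eta',\xi,\zeta$ lie in $\OO_M$, and locally at $p$ they generate
$$\fa\bar\fa,\qquad \fa^2\fa',\qquad \fa'^2\bar\fa,\qquad \fa\fa'^3,\qquad \fa'^5.$$
We must show that $v(\xi-\bar\xi)$ and $v(\zeta-\bar\zeta)$ are at least
$$m=\min\{v(\eta-\bar\eta),\ v(\eta'-\bar\eta')\}.$$
If $v(\nu)=0$, this follows from \eqref{eq:leibniz} and \eqref{eq:products}. So let $v(\nu)>0$. Neither $\fa$ nor $\fa'$ is divisible by a prime of $\OO$, and in particular $\fP$ is not inert over $k$.

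Suppose $\fP\neq\bar\fP$. By symmetry we may assume $\fP\mid\fa$, so that $\bar\fP\nmid\fa$. If $\bar\fP\nmid\fa'$, then $\eta$ is divisible by $\fP$ and not by $\bar\fP$. Otherwise $\eta'$ is divisible by $\bar\fP$ and not by $\fP$. In both cases $m=0$.

Suppose $\fP$ is ramified over $k$, so that $v(\fa)=1$. Let $d$ be the valuation of the relative different. Then $v(x-\bar x)\geq d$ whenever $v(x)\geq0$, with equality if $v(x)=1$. If $v(\fa')=0$, then $v(\eta')=1$ and $m=d$. If $v(\fa')=1$, then $v(\eta)=3$, so $m\leq d+2$. In this case $v(\xi),v(\zeta)\geq4$, so $\xi-\bar\xi$ and $\zeta-\bar\zeta$ have valuation at least $d+4$. This proves the inclusions.

For the inequality we return to the original $z$. By homogeneity we may assume $\|z\|_1=\|z\|_2=1$. If $|\nu_1|,|\nu_2|\geq1/2$, we use \eqref{eq:leibniz} and \eqref{eq:products} again. Otherwise some embedding $\sigma$ has $|\sigma z|=1$ and $|\sigma\bar z|<1/2$. If $|\sigma z'|=1$, then $|\sigma(\eta-\bar\eta)|\geq3/4$. If not, then $|\sigma\bar z'|=1$ and $|\sigma(\eta'-\bar\eta')|\geq1/2$. In both cases $|\im\eta|\gg1\gg|\im\zeta|$.
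\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:param}]
Let $n=N\fe_0$, and put
$$\fe=n^{-1/2}\fe_0,\qquad (r,u,y)=n^{-1/2}(\im\eta,\im\xi,\im\zeta).$$
These elements lie in the required lattices by Lemma \ref{lem:local}, and $\fr+\fr'=\OO$ by the definition of $\fe_0$. The equations \eqref{eq:system} follow from \eqref{eq:sine} and \eqref{eq:products}, with $(A,B)=(\xi,\eta')$ and $(A,B)=(\eta',\eta)$. The bounds follow from Lemma \ref{lem:local} and \eqref{eq:im}.

Conversely, $\nu\im\xi=\im(\eta\eta')=j\re\eta\,(\im\eta)'+(\re\eta)'\im\eta$. Combining this with its conjugate gives
$$\re\eta=\frac{j\nu u+\nu'u'}{2r'},\qquad\text{and moreover}\qquad \omega+\omega^{-1}=\frac{4(\re\eta)^2}{\nu^2\nu'}-2.$$
So the solution determines $\omega$ up to inversion, and hence it determines $M$. There remain $O(1)$ choices for $\tau$ and for the fifth root $\vartheta_\Lambda$ of $\omega^2/\omega'$. Now apply Lemma \ref{lem:theta}.
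\end{proof}

\section{Counting solutions of bounded size}\label{sec:count}

In this section $A\lesssim B$ stands for $A\ll(\Delta RV)^\eps B$. Our aim is the following bound.

\begin{proposition}\label{prop:count}
For $R,V\geq1$ we have $S(R,V)\lesssim V^2+R^{7/2}V^{1/4}$.
\end{proposition}

The right-hand side dominates $R^aV^{2-a/2}$ for all $0\leq a\leq7/2$, which we use repeatedly. By genus theory there are $\ll\#\Cl_k[2]\lesssim1$ possible $\fe$, so we fix one. By Lemma \ref{lem:pairs}, the number of pairs $(\fc,r)$ to be considered is $\lesssim R^2$. We put
$$U=RV^{1/2},\qquad P=\frac{U^2}{\sqrt\Delta},\qquad Q=\frac{\sqrt\Delta R^4}{V},$$
and note that \eqref{eq:system} and \eqref{eq:sizes} imply $|u|\leq2U$.

\subsection{Eliminating $\nu$ and $y$}
Fix $(\fc,r)$ with $R/2<|r|\leq R$ and $\fr+\fr'=\OO$. Put $\fu=\fc^{-2}\fe$ and $L=\fc^2\times\fc^{-5}\fe$. We record that
\begin{equation}\label{eq:r}
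r\OO=\fr\fc\fe,\qquad r'^2\OO=j\fr'^2\fc^{-2},\qquad \fu^2=j\fc^{-4}.
\end{equation}
Define a linear and a symmetric bilinear map, both with values in $k_\R\times\R$, by
$$\Phi(\nu,y)=\big(\nu'r'^2+yr,\ \Tr(j\nu r'^2)\big),\qquad w*x=\big(2wx,\ \Tr(wx')\big).$$
Then \eqref{eq:system} reads $u*u=2\Phi(\nu,y)$. Let $d$ be the squarefree part of $\Delta$, and put
$$\kappa=\sqrt d\,(r^3r',-r'^5),\qquad \phi(\nu,y)=-\frac{y_1r_2^5+y_2r_1^5}{\sqrt d\,(r_1^{10}+r_2^{10})}.$$
Here $\sqrt d$ is a real scalar. We have $\Phi(\kappa)=0$ and $\phi(\kappa)=1$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ sends $L$ onto $\fu^2\times\Tr\OO$, with kernel $\Z\kappa$. For all $\nu,y\in k_\R$ we have
\begin{equation}\label{eq:inverse}
R^2|\nu|+R|y|\ll|\Phi(\nu,y)|+\sqrt\Delta R^6|\phi(\nu,y)|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:r}, the first component of $\Phi$ maps $L$ onto $(\fr'^2+\fr)\fu^2=\fu^2$. The element $\mu=j\nu r'^2$ always lies in $\fr'^2$, and it runs through $\fr'^3$ on the kernel of the first component. Now $\Tr\fr'^3=\Tr(\fr'^3+\fr^3)=\Tr\OO$. An element of $\fr'^3$ of trace zero also lies in $\fr^3$, so these elements are the integer multiples of $(N\fr)^3j\sqrt d$. They correspond to $\Z\kappa$.

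By homogeneity, it is enough to prove \eqref{eq:inverse} for $R=1$ and arbitrary $r\in\R^2$ with $|r|=1$. The real map $\Phi$ is surjective for each such $r$. This is clear if $r_1r_2\neq0$. For $r=(\pm1,0)$ and $r=(0,\pm1)$ the map is $(\pm y_1,\nu_1,-\nu_2)$ and $(\nu_2,\pm y_2,\nu_1)$, respectively. Hence $(\Phi,\sqrt d\,\phi)$ is invertible. It does not depend on $k$, and the claim follows by compactness.
\end{proof}

For $w,x\in\fu$ we can therefore choose $l\in L$ with $\Phi(l)=w*x$, and define
$$B(w,x)=\phi(l)\bmod1.$$
This is a well-defined symmetric bilinear map $\fu\times\fu\to\R/\Z$. Write $\langle\cdot\rangle$ for the distance to the nearest integer. Every solution with \eqref{eq:sizes} has $\phi(\nu,y)\ll1/Q$. Hence
\begin{equation}\label{eq:near}
\langle B(u,u)\rangle\ll1/Q,
\end{equation}
and each $u$ belongs to $\ll1+1/Q$ solutions with the given $(\fc,r)$. With \eqref{eq:points} this already gives
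$$S(R,V)\lesssim R^2(U+P)(1+1/Q)\ll R^3V^{1/2}+V^2+R^2P.$$
The last term is at most $V^2$ if $Q\leq1$, at most $R^3V^{1/2}$ if $U\leq\sqrt\Delta$, and at most $RV^{3/2}$ if $R^6\leq V\Delta$. From now on we may thus assume that
\begin{equation}\label{eq:assume}
Q\geq1,\qquad U\geq\sqrt\Delta,\qquad \Delta\leq R^6/V.
\end{equation}

\subsection{Weyl differencing}
We detect \eqref{eq:near} by exponential sums, which we treat by Davenport's method \cite[Chapters 12 and 13]{Dav}. Fix a reduced basis $v_1,v_2$ of $\fu$. For $\lambda\geq1$ let $\TT_\lambda$ be the set of triples $(\fc,r,h)$, with $h\in\Z$ and $1\leq h\leq Q$, for which some non-zero $w\in\fu$ satisfies
\begin{equation}\label{eq:major}
|w|\leq C\,\frac U\lambda,\qquad \langle B(2hw,v_i)\rangle\leq C\,\frac{|v_i|}{\lambda U}\quad(i=1,2).
\end{equation}
Here $C$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:weyl}
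Under \eqref{eq:assume} we have
$$S(R,V)\lesssim V^2+R^3V^{1/2}\Delta^{-1/4}\Big(1+\sup_{\lambda\geq1}\frac{\lambda\,\#\TT_\lambda}{QR^2}\Big).$$
\end{lemma}

\begin{proof}
As $|v_i|\ll\sqrt\Delta\leq U$, there are integers $U_i\asymp U/|v_i|$ with $U_i\geq1$ such that the box $\mathcal U=\{n_1v_1+n_2v_2\in\fu\ ;\ |n_i|\leq U_i\}$ contains all $u\in\fu$ with $|u|\leq2U$. We have $\#\mathcal U\asymp U_1U_2\asymp P$. Majorising by translates of the Fej\'er kernel, we see that the number of $u\in\mathcal U$ with \eqref{eq:near} is
\begin{equation}\label{eq:fejer}
\ll\frac PQ+\frac1Q\sum_{1\leq h\leq Q}|G_h|,\qquad\text{where } G_h=\sum_{u\in\mathcal U}e^{2\pi ihB(u,u)}.
\end{equation}
Lift the values $2hB(v_i,v_l)$ to a real symmetric matrix $(\beta_{il})$, and consider the lattice
$$\Gamma=\Big\{\big(n_i/U_i,\ U_i(\beta_{i1}n_1+\beta_{i2}n_2-m_i)\big)_{i=1,2}\ ;\ n_i,m_i\in\Z\Big\}\subset\R^4.$$
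Expanding the square gives
$$|G_h|^2\ll\sum_{|n_1|\leq2U_1,\ |n_2|\leq2U_2}\ \prod_{i=1}^2\min\big\{U_i,\langle\beta_{i1}n_1+\beta_{i2}n_2\rangle^{-1}\big\}.$$
Cut $(\R/\Z)^2$ into boxes with sides $1/U_1,1/U_2$. By taking differences, the number of $(n_1,n_2)$ for which the two linear forms fall in a given box is at most the number of points of $\Gamma$ in $[-4,4]^4$. Hence
$$|G_h|^2\lesssim P\cdot\#(\Gamma\cap[-4,4]^4).$$

Since $(\beta_{il})$ is symmetric, the standard symplectic form takes integer values on $\Gamma$. The vectors of $\Gamma$ of maximum norm less than $1/2$ therefore span an isotropic subspace, which has dimension at most $2$. So the third minimum of $\Gamma$ is at least $1/2$. If $\varrho$ is the first minimum, we obtain $|G_h|\lesssim P^{1/2}(1+1/\varrho)$.

If $\varrho<1/\lambda\leq1$, then a shortest vector has $(n_1,n_2)\neq0$, and $w=n_1v_1+n_2v_2$ satisfies \eqref{eq:major}. In particular $\lambda\ll U$. We sum \eqref{eq:fejer} over $(\fc,r)$, split dyadically according to $\varrho$, and note that $R^2P/Q=V^2/\Delta$ and $R^2P^{1/2}=R^3V^{1/2}\Delta^{-1/4}$.
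\end{proof}

\subsection{A pair of binary cubic forms}
The next lemma replaces \eqref{eq:major} by a divisibility condition whose parameters range over a set independent of $r$. Put
$$E=\frac{\sqrt\Delta R^2}{\lambda V^{1/2}},\qquad \Psi(a,b;r)=2jb\,rr'^2+b'r'^3-5ja\,r^3.$$

\begin{lemma}\label{lem:cubic}
If $w$ satisfies \eqref{eq:major}, then $40hw=\Psi(a,b;r)$ for some $a\in\fc^{-5}$ and $b\in\fc^{-1}$ with $|a|,|b|\ll E$.
\end{lemma}

\begin{proof}
Let $W=2hw$. Choose $l_i\in L$ with $\Phi(l_i)=W*v_i$ and $\phi(l_i)\ll|v_i|/(\lambda U)$, and let $\sigma$ be the $\R$-linear map with $\sigma(v_i)=l_i$. Then $\sigma(\fu)\subset L$, and for all $x\in k_\R$ we have
$$\Phi(\sigma(x))=W*x,\qquad \phi(\sigma(x))\ll|x|/(\lambda U).$$
Write $\sigma(x)=(\alpha x+\beta x',\gamma x+\delta x')$ with $\alpha,\beta,\gamma,\delta\in k_\R$. Since $QU=\sqrt\Delta R^6/U=\lambda ER^3$, we get from \eqref{eq:inverse} that
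\begin{equation}\label{eq:coeff}
|\alpha|,|\beta|\ll ER,\qquad |\gamma|,|\delta|\ll ER^2.
\end{equation}
Comparing coefficients in $\Phi(\sigma(x))=W*x$ gives
\begin{equation}\label{eq:compare}
\beta'r'^2+\gamma r=2W,\qquad \alpha'r'^2+\delta r=0,\qquad j\beta r'^2-j\alpha'r^2=W.
\end{equation}

Next we bound the denominators. Let $s=j\sqrt\Delta$, a generator of the different of $k$. It is prime to $\fr\fr'$, because $\fr+\fr'=\OO$. Take $x\in\fu$ and put $(\nu,y)=\sigma(sx)\in L$. Then $\mu=j\nu r'^2\in\OO$ has trace $\Tr(W(sx)')\in\Tr(s\OO)=\Delta\Z$. Therefore $2\mu=\Tr\mu+(\mu-\mu')\in s\OO$, and so $2\nu\in s\fc^2$. From $yr=2Wsx-\nu'r'^2$ we then get $2y\in s\fc^{-5}\fe$. Thus
$$2s^{-1}\sigma(sx)=2(\alpha x-\beta x',\gamma x-\delta x')\in L.$$
Together with $\sigma(x)\in L$ for all $x\in\fu$, this shows that
\begin{equation}\label{eq:denoms}
4\alpha'\in\fc^{-4}\fe,\qquad 4\beta,\ 4j\beta'\in\fe,\qquad 4\gamma\in\fc^{-3},\qquad 4\delta\in j\fc^{-7}.
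\end{equation}

By \eqref{eq:compare} we may define
$$a=\frac{4\alpha'}{r}=-\frac{4\delta}{r'^2},\qquad b=\frac{4(2\beta-j\beta')}{r}=\frac{4(2\alpha'r+j\gamma)}{r'^2}.$$
From \eqref{eq:r} and \eqref{eq:denoms} we obtain $a\in(\fr^{-1}\cap\fr'^{-2})\fc^{-5}=\fc^{-5}$, and likewise $b\in\fc^{-1}$. In each of the two coordinates, one of $r,r'$ has absolute value $>R/2$. So \eqref{eq:coeff} gives $|a|,|b|\ll E$. Finally $20\beta=2br+jb'r'$, and the last equation in \eqref{eq:compare} becomes $20W=\Psi(a,b;r)$.
\end{proof}

We will use the following result of Heath-Brown \cite[Theorem 9]{HB}. It is stated there for primitive points, and the version below follows by summing over common factors.

\begin{lemma}\label{lem:HB}
Let $F\in\Z[x_1,\ldots,x_4]$ be an absolutely irreducible form of degree $n\geq2$, and let $Y\geq1$. Then $F$ has $\ll_n Y^{2+\eps}$ zeros in $\Z^4\cap[-Y,Y]^4$, uniformly in the coefficients of $F$.
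\end{lemma}

\begin{lemma}\label{lem:T}
With $J=1+R^2/V$ we have, for all $\lambda\geq1$,
$$\frac{\#\TT_\lambda}{QR^2}\lesssim(\Delta J)^{1/2}\Big(\frac1{\lambda^2}+\frac{V^{1/2}}{\lambda R^2}\Big).$$
\end{lemma}

\begin{proof}
To each triple in $\TT_\lambda$ we attach a pair $(a,b)$ as in Lemma \ref{lem:cubic}. It is non-zero, so we may assume $E\gg1$.

Fix $\fc$ and reduced bases of $\fc^{-5},\fc^{-1},\fc\fe,\fu$. The four integer coordinates of $(a,b)$ are then $\ll E$. Each of the three terms of $\Psi$ is a product of elements of lattices whose product is $\fu$. So $r\mapsto\Psi(a,b;r)$ is given by two binary cubic forms $F_1,F_2$ with integer coefficients. These coefficients are linear in $(a,b)$ and of size $(\Delta RV)^{O(1)}$. Let $\Res(a,b)$ be the resultant of $F_1$ and $F_2$. For our triples, $r$ is a primitive vector of $\fc\fe$, and $h$ divides $F_1(r)$ and $F_2(r)$, which are not both zero.

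\emph{Case 1: $\Res(a,b)=0$.} Over $\mathbb C$, after linear changes of coordinates, the two forms are
$$2b_1r_1r_2^2+b_2r_2^3-5a_1r_1^3,\qquad -2b_2r_1^2r_2+b_1r_1^3+5a_2r_2^3.$$
For every $(r_1:r_2)\in\mathbb P^1(\mathbb C)$ these are independent linear forms in $(a_1,a_2,b_1,b_2)$. Hence the zero set of $\Res$ in $\mathbb P^3$ is the image of a $\mathbb P^1$-bundle over $\mathbb P^1$. So $\Res$ is a non-zero form of degree $6$, and its zero set is an irreducible surface, defined over $\Q$ in the integer coordinates. This surface contains the skew lines $a_1=b_1=0$ and $a_2=b_2=0$, so it is not a plane. By Lemma \ref{lem:HB} there are $\lesssim E^2$ pairs $(a,b)$ on it. Given $\fc,r,a,b$, the divisor bound leaves $\lesssim1$ values of $h$. This case therefore contributes
$$\lesssim R^2E^2=QR^2\sqrt\Delta/\lambda^2$$
triples, which is acceptable.

\emph{Case 2: $\Res(a,b)\neq0$.} Let $\TT^*$ be the set of these triples. Let $g=g(a,b)$ be the greatest common divisor of the coordinates of $(a,b)$.

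We claim that a prime $p\nmid10\Delta g$ does not divide all coefficients of $F_1$ and $F_2$. Choose $r_0\in\fc\fe$ with $r_0(\fc\fe)^{-1}$ prime to $p$, and substitute $r=xr_0$ with $x$ a generic element of $\OO$. As $p\nmid\Delta$, the linear forms $x,x'$ are independent variables over $\OO/p\OO$. If the claim failed, the coefficients $2jbr_0r_0'^2$ and $-5jar_0^3$ of $xx'^2$ and $x^3$ would lie in $p\fu$. This would force $p\mid g$.

Fix $\fc,a,b$. Since $r$ is primitive, $h$ divides $\Res(a,b)$, which leaves $\lesssim1$ values of $h$. Let $\rad(h)$ be the product of the primes dividing $h$, and $h_1$ the product of those that do not divide $10\Delta g$. By the claim, $r$ lies in one of at most $\prod_{p\mid h_1}3\lesssim1$ subgroups of index $h_1$ in $\fc\fe$. Each of these contains $\ll1+R^2/(h_1\sqrt\Delta)$ primitive vectors with $|r|\leq R$. As $\rad(h)\leq\min\{Q,10\Delta gh_1\}$, the triples with the given $\fc,a,b$ satisfy
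$$\sum\rad(h)\lesssim Q+g\sqrt\Delta R^2\leq g\sqrt\Delta R^2J.$$
By \eqref{eq:points} we have
$$\sum_{(a,b)}g(a,b)\ll\sum_{g\ll E}g\Big(\frac Eg+\frac{E^2}{g^2\sqrt\Delta}\Big)^2\lesssim\Big(E+\frac{E^2}{\sqrt\Delta}\Big)^2.$$
Summing over $\fc$ with \eqref{eq:L} gives
$$\sum_{\TT^*}\rad(h)\lesssim\Delta R^2J\Big(E+\frac{E^2}{\sqrt\Delta}\Big)^2.$$
On the other hand, the Euler product for $\sum_h h^{-\eps}\rad(h)^{-1}$ converges, and hence $\sum_{\TT^*}\rad(h)^{-1}\lesssim R^2$. Cauchy's inequality now yields
$$\#\TT^*\lesssim R^2(\Delta J)^{1/2}\big(E+E^2/\sqrt\Delta\big).$$
Since $E=QV^{1/2}/(\lambda R^2)$ and $E^2/\sqrt\Delta=Q/\lambda^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Trivially $\#\TT_\lambda\lesssim QR^2$. We combine this with Lemma \ref{lem:T}, using $\min\{1,A+B\}\leq A^{1/2}+B$, to get
$$\frac{\lambda\,\#\TT_\lambda}{QR^2}\lesssim(\Delta J)^{1/4}+\frac{(\Delta JV)^{1/2}}{R^2}.$$
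Lemma \ref{lem:weyl} and the last inequality in \eqref{eq:assume} give
\begin{align*}
S(R,V)&\lesssim V^2+R^3V^{1/2}J^{1/4}+\Delta^{1/4}RVJ^{1/2}\\
&\ll V^2+R^3V^{1/2}+R^{5/2}V^{3/4}+R^{7/2}V^{1/4},
\end{align*}
which is $\ll V^2+R^{7/2}V^{1/4}$.
\end{proof}

\begin{corollary}\label{cor:Theta}
For $Z\geq1$, as $(M,\tau)$ ranges over the pairs with $k\subset M$ and $D_M\geq X$, we have
$$\sum_{(M,\tau)}\Theta(M,\tau;Z)\ll(\Delta Z)^\eps\big(Z^2+Z^{11/2}\Delta^{7/4}X^{-7/8}\big).$$
\end{corollary}

\begin{proof}
Apply Propositions \ref{prop:param} and \ref{prop:count}, with $R$ running through the powers of $2$ in the range $1\leq R\ll V^{3/2}\Delta^{1/2}X^{-1/4}$. This shows that our pairs have altogether
$$\ll(\Delta V)^\eps\big(V^2+V^{11/2}\Delta^{7/4}X^{-7/8}\big)$$
non-degenerate lines of height at most $V$. Multiply by $Z/V$ and sum over the powers of two $V\leq2Z$.
\end{proof}

\section{Fields with few small ideals}\label{sec:bad}

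Let $M\supset k$ be cyclic quartic with $X\leq D_M<2X$. Let $\chi$ be one of its two quartic Dirichlet characters, and $f$ the conductor of $\chi$. Then $\chi^2$ has conductor $\Delta$, and $D_M=f^2\Delta$ with $\Delta\mid f$. In particular $\Delta^3<2X$. There are $\ll f^\eps$ quartic characters modulo $f$, and therefore
\begin{equation}\label{eq:numberM}
\#\{M\supset k\ ;\ D_M<2X\}\ll X^{1/2+\eps}\Delta^{-3/2}.
\end{equation}

We identify each character with the primitive character that induces it. Call $\psi$ \emph{bad} if $L(s,\psi)$ has a zero with real part at least $99/100$ and imaginary part at most $(\log X)^3$ in absolute value. Montgomery's zero density theorem \cite[Theorem 12.2]{Mon} implies, in the usual notation, that
$$\sum_{q\leq Y}\ \sum_{\substack{\psi\bmod q\\ \text{primitive}}}N(\sigma,T,\psi)\ll(Y^2T)^{3(1-\sigma)}(\log YT)^{14}$$
for $1/2\leq\sigma\leq1$, $Y\geq1$ and $T\geq2$. So for $1\leq Y\leq X$ we have
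\begin{equation}\label{eq:bad}
\#\{\psi\text{ bad, of conductor at most }Y\}\ll Y^{3/50}X^\eps.
\end{equation}

\begin{lemma}\label{lem:ideals}
Let $X^{1/100}\leq Z\leq X$, and suppose that $\chi$ is not bad. Suppose also that $\chi^2$ is not bad or that $Z\geq X^{1/100}\Delta^{1/2}$. Then $I_M(Z)\gg ZX^{-\eps}$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Let $s=199/200+it$ with $|t|\leq(\log X)^2$. If $\psi\in\{\chi,\bar\chi,\chi^2\}$ is not bad, then $L(s,\psi)\ll X^\eps$. Indeed, the Borel--Carath\'eodory and three circles theorems, applied to discs centred at $2+it$, give $\log L(s,\psi)\ll(\log X)^{1-c}$ for an absolute $c>0$. In any case $L(s,\chi^2)\ll\Delta^{1/400}X^\eps$ by convexity.

Put $Z_1=Z/(\log X)^2$. In the formula
$$\sum_{\fa}e^{-N\fa/Z_1}=\frac1{2\pi i}\int_{(2)}\zeta(s)L(s,\chi)L(s,\bar\chi)L(s,\chi^2)\Gamma(s)Z_1^s\,ds$$
we move the contour to real part $199/200$. The part with $|t|>(\log X)^2$ is negligible by Stirling's formula. Under either hypothesis on $\chi^2$, the new integral is thus $\ll Z_1X^{-1/20000+\eps}$. By Siegel's theorem the residue at $s=1$ is $\gg Z_1X^{-\eps}$. The terms with $N\fa>Z$ contribute $o(1)$ to the left-hand side, and the lemma follows.
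\end{proof}

\section{Proofs of the class group bounds}\label{sec:proofs}

By dyadic summation it is enough to consider fields with $X\leq D_M<2X$, for large $X$. All sums in this section are restricted to that range.

\subsection{Proof of Theorem \ref{thm:class}}
Proposition \ref{prop:key}(i), Corollary \ref{cor:Theta} with $Z\asymp X^{1/4}$, and \eqref{eq:numberM} give
\begin{equation}\label{eq:first}
\sum_{(M,\tau),\ k\subset M}h(M,\tau)\ll X^{1/2+\eps}+X^\eps\Delta^{-1/2}\big(X^{1/2}+X^{1/2}\Delta^{7/4}\big)\ll\Delta^{5/4}X^{1/2+\eps}.
\end{equation}
This is the first assertion.

For the second, let $Y=X^{1/13}$. By \eqref{eq:first}, the fields with $\Delta\leq Y$ contribute
$$\ll Y^{9/4}X^{1/2+\eps}=X^{35/52+\eps}.$$

Next we remove the fields to which Lemma \ref{lem:ideals} will not apply. By \eqref{eq:trivial} and \eqref{eq:bad}, those for which $\chi$ is bad contribute $\ll X^{1/2+3/100+\eps}$. Using also \eqref{eq:numberM}, those for which $\chi^2$ is bad and $\Delta>X^{6/25}$ contribute
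$$\ll X^{1+\eps}\big(X^{6/25}\big)^{3/50-3/2}\ll X^{2/3+\eps}.$$

For the remaining fields we take
$$Z=X^{11/36}\Delta^{-13/18}.$$
As $\Delta^3<2X$, we have $Z\gg X^{7/108}$. If $\Delta\leq X^{6/25}$, then moreover $Z\Delta^{-1/2}\geq X^{11/900}$. So Lemma \ref{lem:ideals} gives $I_M(Z)\gg ZX^{-\eps}$. By Proposition \ref{prop:key}(ii), Corollary \ref{cor:Theta} and \eqref{eq:numberM}, the remaining fields above a given $k$ contribute
$$\ll\frac{X^{1/2+\eps}}{\Delta^{1/2}}\Big(\frac{X^{1/2}}{\Delta^{3/2}Z}+1+\frac{Z^{7/2}\Delta^{7/4}}{X^{7/8}}\Big)\ll\frac{X^{25/36+\eps}}{\Delta^{23/18}}+\frac{X^{1/2+\eps}}{\Delta^{1/2}}.$$
The sum of this over $Y<\Delta<(2X)^{1/3}$ is
$$\ll X^{25/36+\eps}Y^{-5/18}+X^{2/3+\eps}\ll X^{35/52+\eps}.$$
This proves the second assertion.\qed

\subsection{Proof of Corollary \ref{cor:almost}}
By \eqref{eq:numberM}, only $\ll X^{1/2-\delta/20+\eps}$ fields have $\Delta>X^{\delta/10}$. For the others $\#\Cl_k[5]\ll X^{\delta/10}$. The decomposition into eigenspaces gives
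$$\#\Cl_M[5]=\#\Cl_k[5]\cdot h(M,\tau)\,h(M,\tau^{-1}).$$
So if $\#\Cl_M[5]>D_M^\delta$, then $h(M,\tau)\gg X^{9\delta/20}$ for one of the two generators $\tau$. Summing \eqref{eq:first} over $\Delta\leq X^{\delta/10}$ shows that this happens for $\ll X^{1/2-9\delta/40+\eps}$ fields.\qed

\section{Bounds for Frobenius extensions}\label{sec:frob}

It remains to prove Theorems \ref{thm:fixed} and \ref{thm:all}. The passage from class groups to fields is standard class field theory; compare Kl\"uners \cite{Klu} for dihedral groups and Mehta \cite{Meh} for Frobenius groups.

\subsection{The upper bounds}
Let $K$ be an $F_{20}$-field, $\tilde K$ its normal closure and $M\subset\tilde K$ the cyclic quartic subfield. Exactly one generator $\tau$ of $\Gal(M/\Q)$ acts on $\Gal(\tilde K/M)\cong\Z/5\Z$ as multiplication by $-2$. Let $\mathfrak f$ be the conductor of $\tilde K/M$. The four-dimensional irreducible representation of $F_{20}$ is induced from $C_5$, so the conductor-discriminant formula gives $D_K=D_MN\mathfrak f$.

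Let $c$ be the product of the primes $p\neq5$ that divide $N\mathfrak f$. The inertia group at such a prime contains $C_5$ and has a normal $p$-subgroup with cyclic quotient. It must therefore equal $C_5$. Thus $p$ is unramified in $M$ and tamely ramified in $\tilde K$. At the primes above $5$, every unit congruent to $1$ modulo $125$ is a fifth power. Hence
$$\mathfrak f\mid125c\qquad\text{and}\qquad D_K\geq c^4D_M.$$

Given $M,\tau,c$, the number of possible $\tilde K$ is at most the order of the $(-2)$-eigenspace in the ray class group modulo $125c$, taken modulo fifth powers. The group $(\OO_M/125c)^\times$ has $\ll c^\eps$ classes modulo fifth powers. Corresponding eigenspaces of $\Cl_M/\Cl_M^5$ and $\Cl_M[5]$ have the same order, since $\tau$ has order prime to $5$. So there are $\ll c^\eps h(M,\tau)$ fields $K$, and
$$N(k,X)\ll\sum_{c\geq1}c^\eps\sum_{\substack{(M,\tau),\ k\subset M\\ D_M\leq X/c^4}}h(M,\tau).$$
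The same holds for $N(5,F_{20},X)$ without the condition $k\subset M$. On inserting Theorem \ref{thm:class}, the sum over $c$ converges in both cases. This proves Theorem \ref{thm:all} and the upper bound in Theorem \ref{thm:fixed}.\qed

\subsection{The lower bound}
Since $\Delta$ is a sum of two squares, there is a quartic character $\chi_0$ whose square corresponds to $k$. Let $f_0$ be its conductor, and fix a prime $q\equiv1\bmod5f_0$. Twist $\chi_0$ by the quadratic characters $\psi$ of conductor prime to $qf_0$ that satisfy $\psi(q)=1$ and $\chi_0\psi(-1)=-1$. For large $X$ this yields $\gg_kX^{1/2}$ imaginary cyclic quartic fields $M\neq\Q(e^{2\pi i/5})$ that contain $k$, in which $q$ splits completely, and which have $D_M\leq X/q^4$.

Consider the component of $(\OO_M/q)^\times\otimes\Z_5$ that belongs to a faithful character of $\Gal(M/\Q)$. It is non-trivial, because $q$ splits completely and $q\equiv1\bmod5$. Complex conjugation acts on it by inversion, but acts trivially on $\OO_M^\times\otimes\Z_5$. So this component injects into the ray class group modulo $q$. That group therefore has a quotient of order $5$ on which $\Gal(M/\Q)$ acts faithfully. The corresponding class field is Galois over $\Q$ with group $F_{20}$, and its quintic subfields $K$ have $D_K\leq q^4D_M\leq X$. Distinct $M$ give distinct $K$, and hence $N(k,X)\gg_kX^{1/2}$.\qed

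\end{document}
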